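\documentclass{amsart}
\usepackage[margin=1.5cm]{geometry}
\numberwithin{equation}{section}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\Alt}{\mathop{\mathrm{Alt}}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Presentations and homology of transitive groups]{Optimal bounds on the presentations and the homology\\ of finite transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 20B35, 20F05, 20J06}
\keywords{permutation groups; presentations; Schur multiplier; homology; classifying space}

\begin{abstract}
We prove that a transitive permutation group of degree $n$ has a presentation with $O(n/\sqrt{\log n})$ generators and $O(n^2/\log n)$ relations, and a classifying space with $O_k((n/\sqrt{\log n})^k)$ cells in each dimension $k$. The logarithm of the order of its $k$th integral homology group obeys the same bound. These estimates are best possible up to the constants. They extend to all dimensions the bound on abelian quotients conjectured by Kov\'acs and Praeger.
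\end{abstract}

\maketitle

\section{Introduction}

Kov\'acs and Newman~\cite{KN} discovered that transitivity makes a permutation group easier to generate. A group of degree $n$ may need $\lfloor n/2\rfloor$ generators, but they showed that $O(n/\sqrt{\log n})$ suffice for a nilpotent transitive group, and that this order of magnitude is attained. The bound was extended to soluble groups by Bryant, Kov\'acs and Robinson~\cite{BKR} and to all transitive groups by Lucchini, Menegazzo and Morigi~\cite{LMM}; Tracey~\cite{Tracey} made it explicit. Kov\'acs and Praeger~\cite{KP} conjectured the same saving for the order of the abelianization (see also~\cite{AG}). Lucchini, Sabatini and Spiga~\cite{LSS} confirmed this by proving that $|G/G'|\le 4^{n/\sqrt{\log_2 n}}$ for $G$ transitive of degree $n$.

These are statements in dimension one: they bound the number of $1$-cells needed in a classifying space $K(G,1)$, and the order of $H_1(G,\Z)$. Much less was known in higher dimensions. Every group of degree $n$ has a presentation with $O(n^2)$ relations~\cite{CF}, and a direct product of groups of order $2$ needs that many. For soluble transitive groups, a theorem of Mann~\cite{Mann} combined with~\cite{BKR} gives $O(n^2/\sqrt{\log n})$ relations. This saves the factor $\sqrt{\log n}$ only once.

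We show that the factor is saved once for every dimension, in every transitive group.

\begin{theorem}\label{thm:cells}
There are constants $c_1,c_2,\ldots$ with the following property. Every transitive permutation group $G$ of degree $n\ge 2$ has a presentation with at most $c_1n/\sqrt{\log n}$ generators and at most $c_2n^2/\log n$ relations. Moreover, $G$ has a classifying space which, for every $k\ge1$, has at most
$$c_k\left(\frac{n}{\sqrt{\log n}}\right)^{k}$$
cells of dimension $k$.
\end{theorem}

\begin{theorem}\label{thm:homology}
For every $k\ge1$ there is a constant $c'_k$ such that, if $G$ is transitive of degree $n\ge2$ and $V$ is a finite-dimensional $G$-module over a field, then
$$\log|H_k(G,\Z)|\>\le\> c'_k\left(\frac{n}{\sqrt{\log n}}\right)^{k}\qquad\text{and}\qquad \dim H_k(G,V)\>\le\> c'_k\left(\frac{n}{\sqrt{\log n}}\right)^{k}\dim V.$$
In particular, the Schur multiplier of $G$ has order at most $2^{c'_2n^2/\log n}$.
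\end{theorem}

The presentation in Theorem~\ref{thm:cells} is an abstract one, not merely a profinite one, so it does not follow from the case $k=2$ of Theorem~\ref{thm:homology}. Both theorems come from one structural phenomenon: very few elements are enough to generate nearly all of a transitive group.

\begin{theorem}\label{thm:structure}
For every positive integer $A$ there is a constant $c$ such that every transitive group $G$ of degree $n\ge2$ has a subgroup $H$, generated by at most $cn/(\log n)^A$ elements, with
$$|G:H|\>\le\> 2^{cn/\sqrt{\log n}}.$$
\end{theorem}

Roughly speaking, relations and homology classes involving $H$ are negligible, and the others are indexed by $k$-subsets of a set of size $\log|G:H|$. A single family of groups shows that the bounds in Theorems~\ref{thm:cells} and~\ref{thm:homology}, and the bound on the index in Theorem~\ref{thm:structure}, have the right order of magnitude (Remark~\ref{rem:sharp}). We make no attempt to optimize the constants; for $k=1$ explicit ones are in~\cite{LSS,Tracey}. The proofs use the classification of the finite simple groups.

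\section{Preliminaries}\label{preliminaries}

Throughout, $\log$ means $\log_2$. The letter $A$ is a fixed positive integer. Implied constants depend at most on $A$ and $k$, and never on the prime $p$. We write $m_p$ for the $p$-part of an integer $m$, and $\ell_p(X):=\log_p|X|_p$ for a finite group $X$. Recall that $\ell_p(\Sym(n))\le n/(p-1)$. The minimal number of generators of a group $G$ is $d(G)$, and that of a $G$-module $M$ is $d_G(M)$. For a finite group $R$, let $c(R)$ be its composition length, $a(R)$ the logarithm of the product of the orders of its abelian composition factors, and $\mu(R)$ its minimal faithful permutation degree.

\begin{lemma}\emph{(See~\cite{GPRV}, \cite[Theorem~2.10]{Pyber} and~\cite{Maroti})}\label{l:known}
Let $R$ be a permutation group of degree $r$. Then $c(R)\le 4r/3$. If $R$ is primitive, then $c(R)\le\frac83\log r$ and $a(R)\le4\log r$, and either $R\ge\Alt(r)$ or $|R|<50r^{\sqrt r}$.
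\end{lemma}

\begin{lemma}\label{l:sums}
Let $R$ be a permutation group of degree $r$. Then $a(R)\le4(r-1)$ and $\sum_T\mu(T)\le 3r\log r$, where $T$ runs through the non-abelian composition factors of $R$, with multiplicity.
\end{lemma}
\begin{proof}
First, $\mu(T)\le r$ for each $T$. Indeed, let $K\le R$ be minimal among the subgroups mapping onto $T$. The stabilizer in $K$ of a point moved by $K$ maps to a proper subgroup of $T$ of index at most $r$. Hence the primitive case follows from Lemma~\ref{l:known}. An intransitive group is an extension of two groups whose degrees add up to $r$. An imprimitive group with $t$ blocks of size $s$ has a subnormal series with $t$ factors of degree $s$ and one of degree $t$. In both cases the inequalities follow by induction.
\end{proof}

\begin{lemma}\label{l:simplepres}
A non-abelian finite simple group $T$ is $2$-generated, and on any generating pair it has a presentation with $O(\mu(T)^{3/2})$ relations.
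\end{lemma}
\begin{proof}
The first assertion is a well-known consequence of the classification. Rewriting a presentation on a given generating pair adds at most two relations. By~\cite{GKKL}, a bounded number of relations suffices unless $T={}^2G_2(q)$. In that case $|T|\le\mu(T)^3$, and we use a chain of point stabilizers. It has at most $\log|T|$ steps, and each step needs $O(\mu(T)\log|T|)$ relations to record the action of the generators on the cosets.
\end{proof}

We also need some character estimates. The \emph{support} of an element of a classical group is the codimension of its largest eigenspace on the natural module, over the algebraic closure.

\begin{lemma}\label{l:characters}
\begin{enumerate}
\item\label{ch1} \emph{(See~\cite{Gluck})} If $T$ is a simple group of Lie type over $\mathbb F_q$, then $|\chi(g)|=O(q^{-1/2}\chi(1))$ for all $g\ne1$ and all non-trivial $\chi\in\mathrm{Irr}(T)$.
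\item\label{ch2} \emph{(See~\cite[Theorem~1.2.1]{LST})} If $g$ is an element of support at least $j$ in a quasisimple classical group over $\mathbb F_q$, then $|\chi(g)|\le q^{-\sqrt j/481}\chi(1)$ for every non-trivial irreducible character $\chi$.
\item\label{ch3} \emph{(See~\cite[Theorem~1.3]{LS})} If $s$ is large and $g\in\Sym(s)$ has at most $s^{3/4}$ fixed points, then $|\chi(g)|\le\chi(1)^{9/10}$ for all $\chi\in\mathrm{Irr}(\Sym(s))$.
\item\label{ch4} \emph{(See~\cite[Theorem~1.1]{LiSh})} The sum of $\chi(1)^{-1}$ over $\mathrm{Irr}(\Sym(s))$, and hence over $\mathrm{Irr}(\Alt(s))$, is bounded independently of $s$.
\end{enumerate}
\end{lemma}

Let $M$ be an elementary abelian group of order $p^v$, and write $H_b(M):=H_b(M,\Fp)$. Then $\dim H_b(M)=\binom{v+b-1}{b}$. For $b\ge1$ the group $H_b(M,\Z)$ is killed by $p$, and there are natural embeddings
\begin{equation}\label{eq:exterior}
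\Lambda^bM\>\le\> H_b(M,\Z)\>\le\> H_b(M);
\end{equation}
see~\cite[Section~V.6]{Brown}.

\begin{lemma}\label{l:crude}
Let $X$ be a finite group with $\ell_p(X)\le u$, let $V$ be an $X$-module over a field of characteristic $p$ and let $a\ge1$. Then $\dim H_a(X,V)\le u^a\dim V$ and $\ell_p(H_a(X,\Z))\le u^a$.
\end{lemma}
\begin{proof}
By transfer we may assume that $|X|=p^v$ with $v\le u$, and then that $V$ is the trivial module. The Lyndon--Hochschild--Serre spectral sequence of a central subgroup of order $p$ bounds both quantities, inductively, by $\binom{v+a-1}{a}\le v^a$.
\end{proof}

\begin{remark}\label{rem:sharp}
{\rm The following groups go back to~\cite{KN}. Let $E$ be elementary abelian of order $2^d$, let $I$ be the augmentation ideal of $\mathbb F_2E$ and let $h:=\lfloor d/2\rfloor$. Then $G:=I^h\rtimes E\le C_2\,\mathrm{wr}\,E$ is transitive of degree $n=2^{d+1}$. It maps onto $I^h/I^{h+1}$, which has rank $z=\binom dh$, of order $n/\sqrt{\log n}$. This map splits, since we may take a complement to $I^{h+1}$ in $I^h$. So $C_2^z$ is a retract of $G$, and by~\eqref{eq:exterior} the groups $H_k(G,\Z)$ and $H_k(G,\mathbb F_2)$ have rank at least $\binom zk$. Hence every classifying space of $G$ has at least $\binom zk$ cells of dimension $k$, and every presentation has at least $\binom z2$ relations. Also, a subgroup with at most $z/2$ generators has index at least $2^{z/2}$.}
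\end{remark}

\section{Proof of Theorem~$\ref{thm:structure}$}

The main step is a version of Theorem~\ref{thm:structure} for submodules of induced modules, Lemma~\ref{l:module}. We prepare for it with one lemma on sets and one on simple groups. Order $\{0,\ldots,p-1\}^d$ coordinatewise, and let $\varepsilon_t$ be the $t$th unit vector.

\begin{lemma}\label{l:downset}
Let $m=p^d\ge2$ and let $\mathcal D$ be a down-set in $\{0,\ldots,p-1\}^d$. There is $\mathcal Y\subseteq\mathcal D$ with $|\mathcal Y|=O(m/(\log m)^A)$ such that all but $O(m/\sqrt{\log m})$ elements of $\mathcal D$ lie below an element of $\mathcal Y$.
\end{lemma}
\begin{proof}
Put $\lambda:=\log m$, and note that $\lambda\le pd$. If $d<\sqrt\lambda$, then $p>2^{\sqrt\lambda}$, and we take for $\mathcal Y$ the set of maximal elements of $\mathcal D$, which has size at most $m/p$. Suppose $d\ge\sqrt\lambda$.

Let $\mathcal E$ be any down-set. Call $(e,t)$ a boundary pair if $e\in\mathcal E$, $e_t<p-1$ and $e+\varepsilon_t\notin\mathcal E$. We count these by the usual influence argument. A line in direction $t$ contains one boundary pair if its bottom is in $\mathcal E$ and its top is not, and none otherwise. So the number of boundary pairs is $\sum_{e\in\mathcal E}\xi(e)$, where
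$$\xi(e):=|\{t: e_t=0\}|-|\{t:e_t=p-1\}|.$$
The mean of $\xi^2$ is $2d/p$, so this number is at most $m\sqrt{2d/p}$ by the Cauchy--Schwarz inequality.

Let $\mathcal E'$ consist of those $e\in\mathcal E$ for which $e+\varepsilon_t\in\mathcal E$ for at least $d/8$ values of $t$. This is again a down-set. By Chebyshev's inequality, at most $16m/(pd)$ vectors have $3d/4$ or more coordinates equal to $p-1$. Every other element of $\mathcal E\setminus\mathcal E'$ lies in more than $d/8$ boundary pairs. Thus $|\mathcal E\setminus\mathcal E'|\le 28m/\sqrt{pd}\le28m/\sqrt\lambda$.

Apply this operation $j:=2A+2$ times to $\mathcal D$. We lose $O(m/\sqrt\lambda)$ elements. Above each remaining element there are at least $(d/8)^j/j!\ge c\lambda^{A+1}$ elements of $\mathcal D$, where $c>0$ depends only on $A$. Put each element of $\mathcal D$ in $\mathcal Y$ independently with probability $\lambda^{-A}$. A remaining element fails to lie below $\mathcal Y$ with probability at most $\exp(-c\lambda)$, and Markov's inequality gives a suitable $\mathcal Y$.
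\end{proof}

\begin{lemma}\label{l:simple}
Let $T$ be a non-abelian finite simple group and let $p$ be a prime. Then $T$ has a $p'$-subgroup $S$ which has $O(e/(\log e)^A)$ orbits in every transitive action of $T$ of degree $e>1$.
\end{lemma}
\begin{proof}
We may assume that $\tau:=\log|T|$ is large. Note that $\log e\le\tau$. Write the permutation character as $\sum m_\psi\psi$. Then $m_1=1$, $m_\psi\le\psi(1)$ and $\sum m_\psi\psi(1)=e$, and $S$ has $\sum m_\psi\langle\psi_S,1\rangle$ orbits.

\smallskip
\noindent\textsc{$T$ is of Lie type, of rank $\rho$ over $\mathbb F_q$:}
\smallskip

\noindent It suffices to find $S$ with $|S|\ge\tau^A$ and $|\psi(g)|\le\tau^{-A}\psi(1)$ for all $1\ne g\in S$ and $\psi\ne1$. Suppose $\log q\ge\sqrt\tau$. A Sylow subgroup in the defining characteristic and a Cartan subgroup have coprime orders, both at least $q^{1/3}$. One of them is a $p'$-group, and Lemma~\ref{l:characters}\,\eqref{ch1} applies.

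Suppose $\log q<\sqrt\tau$. As $\tau=O(\rho^2\log q)$, the group $T$ is classical and $\tau=O(\nu^4)$, where $\nu$ is the dimension of the natural module. Let $j:=\lfloor\nu/8\rfloor$. A Levi subgroup of the quasisimple classical group contains $\mathrm{SL}_{j+1}(q)$, acting on the sum of its natural module, possibly the dual, and a trivial module. The Singer cycles of $\mathrm{SL}_j(q)$ and $\mathrm{SL}_{j+1}(q)$ have the coprime orders $(q^j-1)/(q-1)$ and $(q^{j+1}-1)/(q-1)$, so one is a $p'$-group. The fixed space of each of its non-trivial elements has dimension more than $\nu/2$ and codimension at least $j$. Hence it embeds in $T$, and Lemma~\ref{l:characters}\,\eqref{ch2} applies.

\smallskip
\noindent\textsc{$T=\Alt(s)$:}
\smallskip

\noindent Choose a prime $q\neq p$ with $\sqrt s\le q\le4\sqrt s$, and let $S$ be generated by $\lfloor s/q\rfloor$ disjoint $q$-cycles. A random element of $S$ is trivial on $t$ or more of these cycles with probability at most $1/t!$. So the proportion of elements of $S$ with more than $s^{3/4}$ fixed points is at most $\tau^{-A}$. Each $\psi$ lies under an irreducible character of $\Sym(s)$ of degree $\psi(1)$ or $2\psi(1)$, and Lemma~\ref{l:characters}\,\eqref{ch3} gives
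$$\langle\psi_S,1\rangle\le 2\psi(1)^{9/10}+2\tau^{-A}\psi(1).$$
Let $x:=(\log e)^{10A}$. The characters of degree larger than $x$ contribute $O(e/(\log e)^A)$ orbits. By Lemma~\ref{l:characters}\,\eqref{ch4}, the others contribute at most $\sum_{\psi(1)\le x}\psi(1)^2=O(x^3)$, which is also $O(e/(\log e)^A)$.
\end{proof}

The next lemma refines the bound $d_G(M)=O(w/\sqrt{\log m})$ of~\cite{KN,BKR,LMM}. The use of a product of chains, and the case distinction according to $m_p$, come from those papers.

\begin{lemma}\label{l:module}
Let $G$ be a finite group acting on a set $\Sigma$ with all orbits of length at least $m\ge2$. Let $W=\bigoplus_{\delta\in\Sigma}W_\delta$ be an $\Fp G$-module of dimension $w$, with $W_\delta g=W_{\delta g}$ for all $\delta$ and $g$. Then every submodule $M$ of $W$ has a submodule $M_0$ with
$$d_G(M_0)=O\left(\frac{w}{(\log m)^A}\right)\qquad\text{and}\qquad\dim M/M_0=O\left(\frac{w}{\sqrt{\log m}}\right).$$
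\end{lemma}
\begin{proof}
It is enough to find $M_0$ for a subgroup of $G$, and then take the $G$-submodule it generates. Also, if $W'$ is a submodule of $W$, then solutions for $M\cap W'$ and $(M+W')/W'$ combine into one for $M$ by lifting generators; the two bounds add. So we may pass to a subgroup and treat its orbits one at a time. In particular, we may assume that $G$ is transitive on $\Sigma$, that $|\Sigma|=m$, and that $\lambda:=\log m$ is large.

\smallskip
\noindent\textsc{$m_p\ge\sqrt m$:}
\smallskip

\noindent Let $P$ be a Sylow $p$-subgroup and let $\Delta$ be one of its orbits, so $|\Delta|=p^d\ge\sqrt m$. The $P$-module $\bigoplus_{\delta\in\Delta}W_\delta$ is induced from a module with trivial composition factors. So it has a filtration whose factors are the permutation module, and we may assume that $W$ is the space of functions $\Delta\to\Fp$.

The orbits of the terms of a chief series of $P$ give $P$-invariant partitions $\Pi_0=\{\Delta\},\Pi_1,\ldots,\Pi_d$, with $|\Pi_t|=p^t$. They also give elements $g_t\in P$ such that $g_t$ fixes each part of $\Pi_{t-1}$, permutes cyclically the $p$ parts of $\Pi_t$ inside it, and is central in the action of $P$ on $\Pi_t$. Choose $x_t\in W$, constant on the parts of $\Pi_t$, with $x_t\circ g_t=x_t+1$. Then $x_1,\ldots,x_t$ are coordinates on $\Pi_t$. For $g\in P$, centrality shows that $x_t\circ g-x_t$ is invariant under $g_t$, so it is a function of $x_1,\ldots,x_{t-1}$.

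The monomials $x^e$, with $e\in\{0,\ldots,p-1\}^d$, form a basis of $W$. Order them lexicographically, with $x_d$ most significant. Let $f\in W$ have leading monomial $x^e$, with $e_t>0$. Write $f$ as a combination of monomials $u$ in $x_{t+1},\ldots,x_d$, with coefficients functions of $x_1,\ldots,x_t$, and let $\phi u_0$ be the leading term. In this notation $u\circ g_t$ equals $u$ plus smaller terms. So the leading term of $f\circ g_t-f$ is
$$\big(\phi(x_1,\ldots,x_{t-1},x_t+1)-\phi(x_1,\ldots,x_t)\big)u_0,$$
and its leading monomial is $x^{e-\varepsilon_t}$. Hence the leading exponents of any submodule form a down-set, whose size is the dimension of the submodule. Apply Lemma~\ref{l:downset} to the down-set of $M$, and let $M_0$ be generated by one element of $M$ with leading exponent $y$ for each $y\in\mathcal Y$.

\smallskip
\noindent\textsc{$m_p<\sqrt m$:}
\smallskip

\noindent We show that we can take $M_0=M$. For a $p'$-subgroup $S$, the module $M$ is a quotient of $W$ by Maschke's theorem, and $W$ is generated by one $W_\delta$ from each $S$-orbit. So it suffices to find a subgroup $K$ such that, for each $K$-orbit $\Gamma$, some $p'$-subgroup of $K$ has $O(|\Gamma|\lambda^{-A})$ orbits on $\Gamma$.

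If $m_q\ge\lambda^A$ for a prime $q\ne p$, a Sylow $q$-subgroup of $G$ will do. Otherwise $m/m_p$ has more than $\lambda/(2A\log\lambda)$ prime divisors. Hence the set $\pi$ of prime divisors $q\ne p$ of $m$ with $q>\sqrt\lambda$ satisfies $|\pi|\ge\lambda/(3A\log\lambda)$.

Let $X$ be any group acting transitively, with a normal series $X=X_0\ge\cdots\ge X_s=1$. Let $e_i$ be the number of $X_i$-orbits in an $X_{i-1}$-orbit. We claim that
\begin{equation}\label{eq:claim}
\text{if $2A$ of the $e_i$ have a divisor $q_i\in\pi$, then some $p'$-subgroup of $X$ has all orbits of length at least $\lambda^A$.}
\end{equation}
We build a $p'$-subgroup $S$ from the top down, so that $S\cap X_{i-1}$ covers a Sylow $q_i$-subgroup of $X_{i-1}/X_i$ for each of these indices $i$. Work modulo $X_i$, put $E:=X_{i-1}/X_i$, and let $J/E$ be the $p'$-group constructed so far. Let $Q$ be a Sylow $q_i$-subgroup of $E$ (take $Q=1$ for the other indices). By the Frattini argument, we can choose $J_0\le{\bf N}_J(Q)$ minimal with $EJ_0=J$. Then $J_0\cap E\le\Phi(J_0)$, so $J_0$ is a $p'$-group, and $QJ_0$ continues the construction. Each orbit of $S\cap X_{i-1}$ meets at least $q_i$ orbits of $X_i$. So the orbits of $S$ have length at least $\prod q_i\ge\lambda^A$, which proves~\eqref{eq:claim}.

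Apply~\eqref{eq:claim} to a chief series of $G$. We are done unless some $e_i$ has at least $|\pi|/2A$ divisors in $\pi$. Then $X_{i-1}/X_i$ is a power of a non-abelian simple group $T$. Put $K:=X_{i-1}$ and let $\Gamma$ be a $K$-orbit. Apply~\eqref{eq:claim} again, to $K$ acting on $\Gamma$, with a normal series from $K$ to $X_i$ whose factors are copies of $T$. We are done unless, for one such factor $K_{j-1}/K_j$, the number $e$ of $K_j$-orbits in each $K_{j-1}$-orbit on $\Gamma$ has at least $|\pi|/4A^2$ divisors in $\pi$. In that case $\log e\ge\lambda/24A^3$. Take the subgroup of $K_{j-1}/K_j$ given by Lemma~\ref{l:simple}, and lift it to a $p'$-subgroup $S$ of $K_{j-1}$ by choosing a minimal supplement as above. The $S$-orbit of a point is at least as long as the $S$-orbit of the $K_j$-orbit containing it. Therefore $S$ has $\sum_{\delta\in\Gamma}|\delta S|^{-1}=O(|\Gamma|\lambda^{-A})$ orbits on $\Gamma$.
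\end{proof}

From now on $n$ is the degree of $G$ and $\lambda:=\log n$. In proving our bounds we may assume that $n$ is large. In an orbit of $G$ of length $n'\ge\sqrt n$, choose a block maximal subject to having size $r\le n^{1/4}$. We call its images the \emph{small blocks}. The group induced on the $n'/r$ small blocks has a minimal block, of size $s>1$ say, on which the stabilizer induces a primitive group $R'$. We call the images of this block the \emph{big blocks}. By maximality $rs>n^{1/4}$, so
\begin{equation}\label{eq:dichotomy}
r\ge\lambda^A\qquad\text{or}\qquad s\ge n^{1/5}.
\end{equation}

Theorem~\ref{thm:structure} is contained in the following lemma. The passage from induced modules to groups follows the pattern of~\cite[Lemma~3.1]{LSS}.

\begin{lemma}\label{l:structure}
Let $G$ be a permutation group of degree $n\ge2$ with all orbits of length at least $\sqrt n$. There are normal subgroups $N_0\ge\cdots\ge N_l=1$ of $G$ and a subgroup $H$ such that
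\begin{enumerate}
\item $G=HN_0$, and for each $i$ either $N_{i-1}/N_i$ is elementary abelian or $N_{i-1}\le HN_i$;
\item $d(H)=O(n/\lambda^A)$ and $\log|G:H|=O(n/\sqrt\lambda)$.
\end{enumerate}
In particular, $d(G)=O(n/\sqrt\lambda)$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of small blocks in all the orbits, and let $N_0$ be the kernel of $G$ on $\Sigma$. Every orbit on $\Sigma$ has length at least $n^{1/4}$. By Lemma~\ref{l:known}, the group induced on the small blocks of an orbit of length $n'$ has composition length at most
$$\min\left\{\frac{4n'}{3r},\ \frac{n'}{rs}\left(\frac83\log s+\frac43\right)\right\},$$
which is $O(n'/\lambda^A)$ by~\eqref{eq:dichotomy}. Hence $c(G/N_0)=O(n/\lambda^A)$. Since simple groups are $2$-generated, there is a subgroup $H_0$ with $G=H_0N_0$ and $d(H_0)=O(n/\lambda^A)$. It has the same orbits on $\Sigma$ as $G$.

Filter $N_0$ by the pointwise stabilizers of the successive orbits of $G$. The factor belonging to an orbit of length $n'$ embeds in $\prod_\delta R_\delta$. Here $\delta$ runs through the small blocks of that orbit, and $R_\delta$ is the group induced on $\delta$ by its stabilizer. Choose a chief series of one $R_\delta$ and transport it to the others by $G$. Refining by these series gives the subgroups $N_i$. Each factor $M=N_{i-1}/N_i$ embeds $G$-equivariantly in a product $\prod_\delta L_\delta$ of chief factors of the groups $R_\delta$.

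Suppose $L_\delta\cong T^u$ is non-abelian. The projection of $M$ to $L_\delta$ is normalized by $R_\delta$. So either $M=1$, or $M$ is subdirect and hence a direct product of copies of $T$. At most $u$ of these copies project non-trivially to a given $L_\delta$, and every copy is $H_0$-conjugate to one of them. Thus $M$ is generated by the $H_0$-conjugates of $2u$ elements. The orbit needs at most $2c(R_\delta)=O(r)=O(n'/n^{1/4})$ such elements altogether.

Suppose $L_\delta$ has order $p^a$. Lemma~\ref{l:module}, applied to $H_0$ with $w=an'/r$, gives a submodule of $M$ with $O(an'/(r\lambda^A))$ generators and codimension $O(an'/(r\sqrt\lambda))$. By Lemma~\ref{l:sums}, the sum of $a\log p$ over the abelian chief factors of $R_\delta$ is at most $4r$.

Let $H$ be generated by $H_0$ and by preimages of all the elements chosen in the last two paragraphs. Since $|G:H|=\prod_i|N_{i-1}:(H\cap N_{i-1})N_i|$, summing over the orbits gives the stated bounds. Finally, $d(G)\le d(H)+\log|G:H|$.
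\end{proof}

\section{Proof of Theorem~$\ref{thm:homology}$}

Let $G$ be transitive of large degree $n$ on $\Omega$, and let $p$ be a prime. We first find a convenient subgroup that contains a Sylow $p$-subgroup of $G$.

\begin{lemma}\label{l:local}
There are a subgroup $Y\le G$ of index prime to $p$, a normal $p$-subgroup $P$ of $Y$, and a $Y$-invariant central series $P=P_0\ge\cdots\ge P_l=1$ with elementary abelian factors $M_i:=P_{i-1}/P_i$, such that $M:=\bigoplus_iM_i$ has a $Y$-submodule $M_0$ satisfying
$$\ell_p(Y/P)+d_Y(M_0)=O\left(\frac n{\lambda^A}\right)\qquad\text{and}\qquad\dim M/M_0=O\left(\frac n{p\sqrt\lambda}\right).$$
\end{lemma}
\begin{proof}
If $p\ge\lambda^A$, take a Sylow $p$-subgroup for $Y$, and $P=1$. Assume $p<\lambda^A$. We find a subgroup $G^*$ of index prime to $p$ and a $G^*$-invariant set $\Sigma$ of disjoint subsets of $\Omega$ with the following two properties. The orbits of $G^*$ on $\Sigma$ have length at least $n^{1/11}$. The subgroup $N$ of $G^*$ that fixes each member of $\Sigma$ setwise, and fixes every point outside them, satisfies $\ell_p(G^*/N)=O(n/\lambda^A)$.

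Let $Q$ be the group induced by $G$ on the small blocks. If $\ell_p(Q)=O(n/\lambda^A)$, take $G^*:=G$ and let $\Sigma$ consist of the small blocks. This covers the case $r\ge\lambda^A$, so by~\eqref{eq:dichotomy} we may assume $s\ge n^{1/5}$. Let $K$ be the kernel of $Q$ on the big blocks, so that $\ell_p(Q/K)\le n/s$. If $R'\not\ge\Alt(s)$, then $\log|K|=O(n\log s/\sqrt s)$ by Lemma~\ref{l:known}. In this case, or if $K=1$, the same choice works.

In the remaining case $K$ induces at least $\Alt(s)$ on every big block. Let $G^*$ be a Sylow $p$-subgroup of $G$. A Sylow $p$-subgroup of $\Alt(s)$ has fewer than $p\sqrt s$ points in orbits shorter than $\sqrt s$. So all but $np/\sqrt s\le n/\lambda^A$ points of $\Omega$ lie in $G^*$-orbits of length at least $n^{1/10}$. In each of these orbits, the $p$-group $G^*$ has a system of blocks of size between $\lambda^A$ and $p\lambda^A$. Let $\Sigma$ be the union of these systems. Its orbits are long enough, and $G^*/N$ is a permutation group of degree at most $2n/\lambda^A$.

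Now let $P$ be a Sylow $p$-subgroup of $N$ and put $Y:={\bf N}_{G^*}(P)$. Since $G^*=YN$, the group $Y$ has index prime to $p$, has the same orbits on $\Sigma$ as $G^*$, and satisfies $\ell_p(Y/P)=\ell_p(G^*/N)$. For $\delta\in\Sigma$, let $P^\delta=P^\delta_0\ge P^\delta_1\ge\cdots$ be the lower exponent-$p$ central series of the group induced by $P$ on $\delta$, and put $P_i:=P\cap\prod_\delta P_i^\delta$. This is a $Y$-invariant central series of $P$. The module $M$ embeds in $\bigoplus_\delta W_\delta$, where $W_\delta:=\bigoplus_iP^\delta_{i-1}/P^\delta_i$ has dimension at most $|\delta|/(p-1)$. Lemma~\ref{l:module} now gives $M_0$.
\end{proof}

We keep this notation, and put $Y_i:=Y/P_i$. Let $V$ be a module over a field of characteristic $p$; in characteristic $0$ there is nothing to prove. We claim that
\begin{equation}\label{eq:local}
\dim H_k(G,V)\le\beta_p\dim V\quad\text{and}\quad \ell_p(H_k(G,\Z))\le\beta_p,\qquad\text{where}\quad\beta_p=O\left(\Big(\frac n{p\sqrt\lambda}\Big)^k+\frac{n^k}{\lambda^A}\right).
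\end{equation}
By transfer we may replace $G$ by $Y$. Passing to composition factors, we may then assume that $P$ acts trivially on $V$.

Each $H_b(M_i)$ is a $Y_0$-module, because the series is central. Put
$$F_{i,j}:=\bigoplus_{b_1+\cdots+b_i=j}H_{b_1}(M_1)\otimes\cdots\otimes H_{b_i}(M_i).$$
The Lyndon--Hochschild--Serre spectral sequence for $M_i\unlhd Y_i$ gives $\dim H_k(Y_i,V)\le\sum_b\dim H_{k-b}(Y_{i-1},H_b(M_i)\otimes V)$. By induction on $i$, for every $k$ and every $Y_0$-module $V$,
\begin{equation}\label{eq:field}
\dim H_k(Y_i,V)\le\sum_{a=0}^k\dim H_a(Y_0,F_{i,k-a}\otimes V).
\end{equation}
With integral coefficients, the same spectral sequence gives
$$\ell_p(H_k(Y_i,\Z))\le\ell_p(H_k(Y_{i-1},\Z))+\sum_{b\ge1}\dim H_{k-b}(Y_{i-1},H_b(M_i,\Z)).$$
Apply~\eqref{eq:field} to the last terms and sum over $i$. We obtain
\begin{equation}\label{eq:integral}
\ell_p(H_k(Y,\Z))\le\ell_p(H_k(Y_0,\Z))+\sum_{a=0}^{k-1}\dim H_a(Y_0,E_{k-a}),\qquad E_j:=\bigoplus_{i}\bigoplus_{b\ge1}F_{i-1,j-b}\otimes H_b(M_i,\Z).
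\end{equation}

Let $v:=\dim M\le n$. By~\eqref{eq:exterior} and the K\"unneth formula, for $j\ge1$ we have inclusions of $Y$-modules
$$\Lambda^jM\le E_j\le F_{l,j}\cong H_j(M).$$
In particular, these modules have dimension at most $n^j$. By Lemma~\ref{l:crude}, the terms with $a\ge1$ in~\eqref{eq:field} (for $i=l$) are $O(n^k\lambda^{-A}\dim V)$. Similarly, the first term and the terms with $a\ge1$ in~\eqref{eq:integral} are $O(n^k\lambda^{-A})$.

The terms with $a=0$ are at most $d_Y(F_{l,k})\dim V$ and $d_Y(E_k)$ respectively. In both $F_{l,k}$ and $E_k$, the submodule $\Lambda^kM$ has codimension at most $\binom{v+k-1}{k}-\binom vk=O(n^{k-1})$. The submodule $M_0\wedge\Lambda^{k-1}M$ of $\Lambda^kM$ is generated by the elements $y\wedge\omega$, where $y$ runs through module generators of $M_0$ and $\omega$ through a basis of $\Lambda^{k-1}M$. The quotient by it is $\Lambda^k(M/M_0)$. Hence
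$$d_Y(\Lambda^kM)\le d_Y(M_0)\,n^{k-1}+(\dim M/M_0)^k,$$
and~\eqref{eq:local} follows from Lemma~\ref{l:local}.

Take $A:=3k$. Then~\eqref{eq:local} gives the second inequality of Theorem~\ref{thm:homology}. For $k=1$, the first inequality is the theorem of~\cite{LSS}. For $k\ge2$ we use~\eqref{eq:local} when $p\le\lambda^k$, and Lemma~\ref{l:crude} with $u=2n/p$ when $p>\lambda^k$:
$$\log|H_k(G,\Z)|\le\sum_{p\le\lambda^k}\beta_p\log p+\sum_{p>\lambda^k}\left(\frac{2n}p\right)^k\log p=O\left(\Big(\frac n{\sqrt\lambda}\Big)^k\right).$$
This proves Theorem~\ref{thm:homology}.

\section{Proof of Theorem~$\ref{thm:cells}$}

We begin with groups that have few generators. The argument is a variant of Mann's~\cite{Mann}.

\begin{lemma}\label{l:fewgens}
A permutation group $H$ of degree $n\ge2$, generated by a set $Y$, has a presentation on $Y$ with $O(|Y|n+n^{3/2}\log n)$ relations.
\end{lemma}
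\begin{proof}
Let $H=H_0>\cdots>H_l=1$ be a chief series, and write $H_{i-1}/H_i\cong T^t$ with $T$ simple. Choose a set $S_i\subseteq H_{i-1}$ generating one factor $T$ modulo $H_i$, with one element if $T$ is cyclic and two otherwise. Let $X_i$ be the union of $t$ conjugates of $S_i$, one being $S_i$ itself, that together generate $H_{i-1}/H_i$. Express the elements of $S_i$ and the conjugating elements as words in $Y$, and regard the members of $X_i$ as the resulting words. Note that $\sum|X_i|\le2c(H)\le3n$. Impose the following relations, choosing the words on the right so that they hold in $H$:
\begin{enumerate}
\item\label{r1} for $y\in Y$, the relation giving the order of $y$, and one equating $y$ with a word in $\bigcup_jX_j$;
\item\label{r2} for $y\in Y$ and $x\in X_i$, one equating $x^y$ with a word in $\bigcup_{j\ge i}X_j$;
\item\label{r3} relations equating with words in $\bigcup_{j>i}X_j$ the relators of $T$ on $S_i$, and the commutators $[x',x]$ with $x'\in S_i$ and $x\in X_i\setminus S_i$.
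\end{enumerate}
By Lemmas~\ref{l:sums} and~\ref{l:simplepres}, their number is as stated.

Let $\tilde H$ be the group presented, and let $\tilde H_i$ be the subgroup generated by $\bigcup_{j>i}X_j$. By~\eqref{r1} and~\eqref{r2}, $\tilde H_0=\tilde H$ and each $\tilde H_i$ is normal. By~\eqref{r3}, $S_i$ generates a normal subgroup of $\tilde H_{i-1}/\tilde H_i$ of order at most $|T|$. Its conjugates are normal too, and $t$ of them generate $\tilde H_{i-1}/\tilde H_i$. So $|\tilde H|\le|H|$, and since $\tilde H$ maps onto $H$ the two are isomorphic.
\end{proof}

Let $G$ be transitive of degree $n$. Take $H$ and $N_0\ge\cdots\ge N_l$ from Lemma~\ref{l:structure}, with $A=1$. Adding at most $\lambda$ generators, we make $H$ transitive. Next, as long as some $g\in G$ has $|\langle H,g\rangle:H|>\sqrt n$, we adjoin it to $H$. This happens at most $2\log|G:H|/\lambda$ times. So the conclusions of Lemma~\ref{l:structure} still hold, $H$ is generated by a set $Y$ of size $O(n/\lambda)$, and
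\begin{equation}\label{eq:saturated}
|\langle H,g\rangle:H|\le\sqrt n\qquad\text{for all }g\in G.
\end{equation}
By Lemma~\ref{l:fewgens}, $H$ has a presentation on $Y$ with $O(n^2/\lambda)$ relations.

Put $G_i:=HN_i$, so that $G_l=H$ and $G_0=G$. We extend a presentation of $G_i$ to one of $G_{i-1}$. We may assume that $N_{i-1}/N_i$ is an elementary abelian $p$-group, since otherwise $G_{i-1}=G_i$. The subgroup $B:=G_i\cap N_{i-1}=(H\cap N_{i-1})N_i$ is normal in $G_{i-1}$, and $G_i=HB$. Let $Z\subseteq N_{i-1}$ map to a basis of $N_{i-1}/B$, so that $|G_{i-1}:G_i|=p^{|Z|}$.

We need relations forcing each $z\in Z$ to normalize $B$. Since $B$ may require a number of generators linear in $n$, we use instead the larger subgroup
$$L_z:=\{x\in G_i: z^x\in zB\}\ge B.$$
Its index in $G_i$ is the length of the $H$-orbit of $zB$. This orbit lies in $(\langle H,z\rangle\cap N_{i-1})B/B$, a group of order at most $|\langle H,z\rangle:H|$. By~\eqref{eq:saturated} and the transitivity of $G_i$, every orbit of $L_z$ has length at least $\sqrt n$. Therefore $d(L_z)=O(n/\sqrt\lambda)$ by Lemma~\ref{l:structure}.

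Add the generators $Z$ and the following relations, again chosen to hold in $G_{i-1}$, where elements of $G_i$ are written as words in its generators:
\begin{enumerate}
\item\label{s1} for $z\in Z$ and $x$ in a smallest generating set of $L_z$, one equating $z^{-1}z^x$ with an element of $B$;
\item\label{s2} for $z,z'\in Z$, relations equating $z^p$ and $[z,z']$ with elements of $B$;
\item\label{s3} for $z\in Z$ and $y\in Y$, one equating $z^y$ with a word in $Z$ times an element of $B$.
\end{enumerate}
The group $\tilde G$ so presented maps onto $G_{i-1}$ and contains a copy of $G_i$. As $G_i$ normalizes $B$, relations~\eqref{s1} imply that $z^x\in zB$ in $\tilde G$ for every $x\in L_z$. Taking $x\in B$ gives $z^{-1}Bz\subseteq B$, and equality holds since $B$ is finite. Thus $B\unlhd\tilde G$. Modulo $B$, the set $Z$ generates a group of order at most $p^{|Z|}$ by~\eqref{s2}, and this group is normal by~\eqref{s3}, because $Y$ generates $G_i/B$. Hence $|\tilde G|\le p^{|Z|}|G_i|$, and $\tilde G\cong G_{i-1}$.

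Over all the steps we add at most $\log|G:H|=O(n/\sqrt\lambda)$ generators, and $O(n/\sqrt\lambda)$ relations for each of them. This gives the required presentation of $G$.

We now build the classifying space, starting from the $2$-complex of this presentation; the argument is in the spirit of Swan~\cite{Swan}. Suppose that, for some $k\ge2$, we have a $k$-dimensional complex $X$ with fundamental group $G$, whose universal cover is $(k-1)$-connected, and which has $f_k=O((n/\sqrt\lambda)^k)$ cells of dimension $k$. Let $C_*$ be the chain complex of the universal cover. By the Hurewicz theorem, $\pi_k(X)$ is the $\Z G$-lattice $U:=\ker(C_k\to C_{k-1})$. For every prime $p$ and every simple $\Fp G$-module $V$, there is an exact sequence
$$\mathrm{Hom}_G(C_k,V)\to\mathrm{Hom}_G(U,V)\to H^{k+1}(G,V)\to0.$$
Now $H^{k+1}(G,V)$ is dual to $H_{k+1}(G,V^*)$. So Theorem~\ref{thm:homology} gives an integer $f=O((n/\sqrt\lambda)^{k+1})$, independent of $p$ and $V$, such that $\dim\mathrm{Hom}_G(U,V)\le f\dim V$. Comparing the head of $U/pU$ with that of $(\Fp G)^f$, we see that $d_G(U/pU)\le f$ for every $p$.

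Lifts of $f$ generators of $U/2U$ generate a submodule of finite index in $U$. The finite quotient is generated by $f$ elements, by Nakayama's lemma and the Chinese remainder theorem. Thus $d_G(U)\le2f$, and attaching at most $2f$ cells of dimension $k+1$ kills $\pi_k(X)$. Continuing in this way through all dimensions produces the classifying space, and Theorem~\ref{thm:cells} is proved.

\end{document}
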